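# On the last time an estimator misses its target: a proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_\varepsilon$ be the last sample size at which an estimator is at least $\varepsilon$ from its target. Hjort and Fenstad found the limit distribution of $\varepsilon^2N_\varepsilon$ for asymptotically linear estimators, in any finite dimension and any norm. We prove their theorem, under their conditions, from the ordinary central limit theorem and one second moment identity. The point is that the event "$n$ is the last time the average is large" is unaffected by permuting the first $n$ observations. No functional limit theorem, martingale theory or separate tail estimate is needed. Short proofs of their limit theorems for the empirical distribution function and for the number of misses follow.

**Key words:** *exchangeability; Glivenko–Cantelli; last passage time; number of $\varepsilon$-misses; sampling without replacement*

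## 1. Introduction and summary

Suppose a parameter $\theta_0\in\mathbb R^p$ is estimated by $\hat\theta_n$ after $n$ independent and identically distributed (i.i.d.) observations. When does the sequence make its final error of size $\varepsilon$ or more? The variable in question is

$$N_\varepsilon=\sup\{n\ge1:\|\hat\theta_n-\theta_0\|\ge\varepsilon\},\qquad \sup\emptyset=0. \tag{1.1}$$

The main theorem of Hjort and Fenstad (1992, Section 2) says that if the error is an i.i.d. average plus a small remainder, then $\varepsilon^2N_\varepsilon$ tends in distribution to the maximal squared norm of a Brownian motion on $[0,1]$.

The difficulty is that $N_\varepsilon$ involves infinitely many sample sizes, while the central limit theorem handles finitely many. Section 2 closes this gap with one inequality: the supremum of the averages over all $n\ge m$ can be replaced by their maximum at $k$ chosen sample sizes, with an error bound that does not depend on $m$. That section is the complete proof of the theorem. Sections 3 and 4 are supplements, on the empirical distribution function and on the number of misses, and Section 5 has some closing remarks.

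Special cases of the theorem are due to Robbins, Siegmund and Wendel (1968), Kao (1978) and Stute (1983). The general proofs known to us rest on an invariance principle. Hjort and Fenstad apply a multivariate Donsker theorem to $m\le n\le cm$, control $n>cm$ by a maximal inequality over geometric blocks, and invert time in the limit. Their tail bound can be had more quickly from Doob's inequality, but the range $m\le n\le cm$ is still left to Donsker's theorem. One may instead quote an invariance principle that includes the tail, such as that of Müller (1968) on the half-line or that of Loynes (1970) for reversed martingales. Grønneberg and Hjort (2011) reach functional parameters through the sequential empirical process. On each route the passage from finitely many sample sizes to all of them is done, wholly or in part, inside the quoted theorem. Here it is done directly.

The ingredients are old. Comparing a maximum with a maximum over a grid, by a passage time decomposition and Chebyshev's inequality, is the method of Erdős and Kac (1946), and theirs is the argument closest to ours. They use first passage and independence, where we use last passage and exchangeability. The symmetry is the one that makes averages a reversed martingale (Doob, 1953), and the time scale $1/n$ is that of Loynes (1970). Identity (2.3) below is a form of the variance formula for sampling without replacement. What is offered here is the combination.

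## 2. Limit distribution of $\varepsilon^2N_\varepsilon$

Let $Z_1,Z_2,\ldots$ be i.i.d. in $\mathbb R^p$ with mean zero and identity covariance matrix. Let $\Sigma_0$ be a covariance matrix and $\|\cdot\|$ any norm; the conditions that Hjort and Fenstad place on their distance function say exactly that it is a norm. Write $|\cdot|$ for Euclidean length, and choose $c>0$ with $\|\Sigma_0^{1/2}z\|\le c|z|$ for all $z$. Put

$$\bar Z_n=\frac1n\sum_{i=1}^nZ_i,\qquad M_n=\Sigma_0^{1/2}\bar Z_n.$$

For integers $m\ge2$ and $k\ge1$, take the grid $n_j=\lceil km/j\rceil$, $j=1,\ldots,k$, and define

$$V_m=\sqrt m\,\sup_{n\ge m}\|M_n\|,\qquad V_{m,k}=\sqrt m\,\max_{j\le k}\|M_{n_j}\|.$$

Every $n\ge m$ has a grid point $l$ with

$$l\le n\quad\text{and}\quad \frac1l-\frac1n\le\frac1{km}, \tag{2.1}$$

namely $l=n_j$ with $j=\lceil km/n\rceil$. We write $E(X;B)$ for $E(XI_B)$.

**Lemma.** *For all $x>0$ and $\delta>0$,*

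$$\Pr\{V_{m,k}>x\}\le\Pr\{V_m>x\}\le\Pr\{V_{m,k}>x-\delta\}+\frac{c^2p}{k\delta^2}. \tag{2.2}$$

**Proof.** The first inequality holds since $V_{m,k}\le V_m$. For the second, fix $L\ge m$, and let $B_n$ be the event that $n$ is the last index in $[m,L]$ with $\sqrt m\,\|M_n\|>x$. These events are disjoint.

The event $B_n$ is determined by $\bar Z_n,\ldots,\bar Z_L$, so it is unchanged when $Z_1,\ldots,Z_n$ are permuted. Hence $\alpha=E(Z_i'Z_i;B_n)$ and $\beta=E(Z_i'Z_h;B_n)$ are the same for all distinct $i,h\le n$. For constants $a_1,\ldots,a_n$ with sum zero, this gives

$$E\Bigl(\Bigl|\sum_i a_iZ_i\Bigr|^2;B_n\Bigr)=\alpha\sum_i a_i^2+\beta\sum_{i\ne h}a_ia_h=(\alpha-\beta)\sum_i a_i^2 .$$

Take $l$ as in (2.1). Both $\bar Z_l-\bar Z_n$ and $Z_1-Z_2$ are such combinations, with $\sum a_i^2$ equal to $1/l-1/n$ and $2$ respectively. Therefore

$$E\bigl(|\bar Z_l-\bar Z_n|^2;B_n\bigr)=\frac12\Bigl(\frac1l-\frac1n\Bigr)E\bigl(|Z_1-Z_2|^2;B_n\bigr). \tag{2.3}$$

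If $B_n$ occurs and $V_{m,k}\le x-\delta$, then $\delta<\sqrt m\,\|M_l-M_n\|\le c\sqrt m\,|\bar Z_l-\bar Z_n|$. By Chebyshev's inequality, (2.3) and (2.1),

$$\Pr\{B_n,\ V_{m,k}\le x-\delta\}\le\frac{c^2}{2k\delta^2}\,E\bigl(|Z_1-Z_2|^2;B_n\bigr).$$

Sum over $n$, use $E|Z_1-Z_2|^2=2p$, and let $L\to\infty$. The result is $\Pr\{V_m>x,\ V_{m,k}\le x-\delta\}\le c^2p/(k\delta^2)$. ∎

Let $W$ be a standard $p$-dimensional Brownian motion, and put $G(s)=\Sigma_0^{1/2}W(s)$ and $G_{\max}=\max_{0\le s\le1}\|G(s)\|$.

**Theorem** (Hjort and Fenstad). *Assume that $\hat\theta_n-\theta_0=M_n+R_n$, where*

$$D_m=\sqrt m\,\sup_{n\ge m}\|R_n\|\to_p0. \tag{2.4}$$

*Then, as $m\to\infty$ and $\varepsilon\to0$ respectively,*

$$T_m=\sqrt m\,\sup_{n\ge m}\|\hat\theta_n-\theta_0\|\to_dG_{\max}\quad\text{and}\quad\varepsilon^2N_\varepsilon\to_dG_{\max}^2. \tag{2.5}$$

**Proof.** Fix $k$ and let $m\to\infty$, so that $m/n_j\to j/k$. Cut $1,\ldots,n_1$ into consecutive blocks ending at $n_k,\ldots,n_1$. The block sums of the $Z_i$, divided by $\sqrt m$, are independent, and each is asymptotically normal by the central limit theorem. The vectors $\sqrt m\,M_{n_j}$ are linear combinations of them with convergent coefficients, and

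$$\operatorname{cov}(\sqrt m\,M_{n_i},\sqrt m\,M_{n_j})=\frac{m\,\Sigma_0}{\max(n_i,n_j)}\to\min\Bigl(\frac ik,\frac jk\Bigr)\Sigma_0.$$

These limits are the covariances of $G$, so

$$\sqrt m\,(M_{n_1},\ldots,M_{n_k})\to_d\bigl(G(1/k),\ldots,G(k/k)\bigr). \tag{2.6}$$

Thus $V_{m,k}\to_dG_k=\max_{j\le k}\|G(j/k)\|$. Since $G_k\le G_{\max}$, the Lemma gives

$$\Pr\{G_k>x\}\le\liminf_m\Pr\{V_m>x\}\le\limsup_m\Pr\{V_m>x\}\le\Pr\{G_{\max}\ge x-\delta\}+\frac{c^2p}{k\delta^2}.$$

Let $k\to\infty$ through powers of 2, so that $G_k\uparrow G_{\max}$ by path continuity, and then let $\delta\to0$. The outer terms tend to $\Pr\{G_{\max}>x\}$ and $\Pr\{G_{\max}\ge x\}$. Hence $V_m\to_dG_{\max}$. As $V_m-D_m\le T_m\le V_m+D_m$, also $T_m\to_dG_{\max}$.

Finally, let $y>0$ be a continuity point of the distribution of $G_{\max}^2$, and take $m=\lceil y/\varepsilon^2\rceil$. The event $\varepsilon^2N_\varepsilon\ge y$ says that some $n\ge m$ has $\|\hat\theta_n-\theta_0\|\ge\varepsilon$. Therefore

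$$\Pr\{T_m>\varepsilon\sqrt m\}\le\Pr\{\varepsilon^2N_\varepsilon\ge y\}\le\Pr\{T_m\ge\varepsilon\sqrt m\}.$$

Since $\varepsilon\sqrt m\to\sqrt y$, both bounds tend to $\Pr\{G_{\max}^2\ge y\}$. ∎

Substituting the Mahalanobis norm gives the parameter-free form of the limit.

**Corollary.** *If in addition $\Sigma_0$ is invertible and $\|z\|^2=z'\Sigma_0^{-1}z$, then $\varepsilon^2N_\varepsilon\to_d\max_{0\le s\le1}\sum_{i=1}^pW_i(s)^2$.*

**Remarks.** (i) *Why no tail estimate appears.* By (2.3), the cost of moving from $n$ back to $l$ is measured by $1/l-1/n$. On this scale the infinite range $n\ge km$ is one grid cell, no longer than the others. The same choice of scale produces $G$ on $[0,1]$ directly, without time inversion.

(ii) *Why the last time is used.* A first passage argument moves forward to the next grid point, and beyond the end of a finite grid there is none. Moving backward from the last passage always reaches a grid point. The increment is then no longer independent of the passage event, and (2.3) takes the place of independence.

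## 3. The last $n$ for the empirical distribution function

Let $F_n$ be the empirical distribution function of i.i.d. variables $X_1,\ldots,X_n$ from a continuous $F$, and let $\|\cdot\|$ now be the supremum norm. Let $K$ be a Kiefer process, that is, a continuous zero mean Gaussian process on $[0,1]^2$ with covariance $(s\wedge s')(t\wedge t'-tt')$. Write $K_{\max}=\max|K(s,t)|$.

In this section only, we quote two facts about a single sample size, for $F$ uniform on $[0,1]$.

(a) The process $\sqrt n(F_n-F)$ converges in distribution to a Brownian bridge in the Skorohod space $D[0,1]$ (Billingsley, 1968, Theorem 16.4).

(b) For all $x>0$, $\Pr\{\sqrt n\,\|F_n-F\|>x\}\le2e^{-2x^2}$ (Massart, 1990). By integration, $E\|F_n-F\|^2\le1/n$.

The following is the theorem of Hjort and Fenstad's Section 4; see also Müller (1970). Their proof uses two-parameter weak convergence and two-parameter fluctuation inequalities.

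**Theorem.** *If $N_\varepsilon$ is the last $n$ with $\|F_n-F\|\ge\varepsilon$, then $\sqrt m\sup_{n\ge m}\|F_n-F\|\to_dK_{\max}$ and $\varepsilon^2N_\varepsilon\to_dK_{\max}^2$.*

**Proof.** Replacing $X_i$ by $F(X_i)$, we may take $F$ uniform. Follow Section 2 with $M_n=F_n-F$, $R_n=0$ and $G(s)=K(s,\cdot)$. Only (2.3) and (2.6) need replacements.

The event $B_n$ is determined by the order statistics of $X_1,\ldots,X_n$ and by the later observations. For $l<n$, the distance $\|F_l-F_n\|$ is determined by the ranks of $X_1,\ldots,X_n$, so it is independent of $B_n$. Moreover $F_l-F_n=(1-l/n)(F_l-F^*)$, where $F^*$ is the empirical distribution function of $X_{l+1},\ldots,X_n$. By (b),

$$E\bigl(\|F_l-F_n\|^2;B_n\bigr)\le2\Bigl(1-\frac ln\Bigr)^2\Bigl(\frac1l+\frac1{n-l}\Bigr)\Pr(B_n)=2\Bigl(\frac1l-\frac1n\Bigr)\Pr(B_n).$$

For $l=n$ the left side is zero. So the Lemma holds with $2$ in place of $c^2p$.

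By (a), the empirical processes of the $k$ blocks converge jointly to independent Brownian bridges. Skorohod convergence to a continuous limit is uniform, so the continuous mapping theorem applies to their linear combinations and to the norms of these. The covariance calculation is as before, with $t\wedge t'-tt'$ in place of $\Sigma_0$, and gives $V_{m,k}\to_d\max_{j\le k}\|K(j/k,\cdot)\|$. The rest of the proof is unchanged. ∎

## 4. The number of misses

Return to the setting of Section 2. For $a\ge0$, let $Q_\varepsilon(a)$ count the $n\ge a/\varepsilon^2$ with $\|\hat\theta_n-\theta_0\|\ge\varepsilon$. Its limit distribution, given in Hjort and Fenstad's Section 7, can also be found without an invariance principle. We use the classical moment method for occupation times (Kac, 1951).

**Theorem.** *Under the conditions of the Theorem of Section 2,*

$$\varepsilon^2Q_\varepsilon(a)\to_dQ(a)=\int_a^\infty I(t)\,dt,\qquad\text{where } I(t)=I\{\|G(t)/t\|\ge1\}.$$

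**Proof.** Let $I_\varepsilon(t)$ indicate a miss at sample size $\lceil t/\varepsilon^2\rceil$. Then $\int_a^\infty I_\varepsilon(t)\,dt$ is within $\varepsilon^2$ of $\varepsilon^2Q_\varepsilon(a)$.

The block argument for (2.6), together with $\sqrt n\,\|R_n\|\le D_n\to_p0$, shows that $\varepsilon^{-1}(\hat\theta_{\lceil t/\varepsilon^2\rceil}-\theta_0)$ converges to $G(t)/t$ jointly at finitely many $t>0$. The limiting covariance is $\Sigma_0/\max(t,t')$. Also, $\Pr\{\|G(t)/t\|=1\}=\Pr\{\|G(1)\|^2=t\}$ vanishes for all but countably many $t$. Hence, for every $r$,

$$E\,I_\varepsilon(t_1)\cdots I_\varepsilon(t_r)\to E\,I(t_1)\cdots I(t_r)\quad\text{for almost all }(t_1,\ldots,t_r).$$

Integration over $[a,b]^r$ shows that all moments of $\int_a^bI_\varepsilon$ converge to those of $\int_a^bI$. These variables lie in $[0,b-a]$, so convergence in distribution follows.

Now let $b\to\infty$. The integral $\int_a^bI$ increases to $Q(a)$, which is finite since $EQ(0)=E\|G(1)\|^2$. The remainder $\int_b^\infty I_\varepsilon$ is zero unless $\varepsilon^2N_\varepsilon>b$. By (2.5), the upper limit of the probability of that event, as $\varepsilon\to0$, is at most $\Pr\{G_{\max}^2\ge b\}$, which tends to zero. ∎

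## 5. Complementary remarks

*5A. What the Lemma uses.* Independence and zero mean play no part in (2.2). The inequality holds for any square integrable exchangeable sequence, with $\frac12E|Z_1-Z_2|^2$ in place of $p$. In Section 2, independence is needed only for the finite-dimensional limit (2.6).

*5B. Scope.* The main theorem has been proved with no conditions beyond the original ones: second moments and (2.4). Hjort and Fenstad also verify (2.4) for particular estimators, prove convergence of moments, and treat density estimation. Those parts of their paper are not revisited here.

## References

Billingsley, P. (1968). *Convergence of Probability Measures.* Wiley, New York.

Doob, J.L. (1953). *Stochastic Processes.* Wiley, New York.

Erdős, P. and Kac, M. (1946). On certain limit theorems of the theory of probability. *Bull. Amer. Math. Soc.* **52**, 292–302.

Grønneberg, S. and Hjort, N.L. (2011). On the errors committed by sequences of estimator functionals. *Math. Methods Statist.* **20**, 327–346. Also arXiv:2602.23021.

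Hjort, N.L. and Fenstad, G. (1992). On the last time and the number of times an estimator is more than $\varepsilon$ from its target value. *Ann. Statist.* **20**, 469–489. Section numbers refer to the 1991 report version, arXiv:2603.09629.

Kac, M. (1951). On some connections between probability theory and differential and integral equations. *Proc. Second Berkeley Symp. Math. Statist. Probab.*, 189–215.

Kao, C.-S. (1978). On the time and the excess of linear boundary crossings of sample sums. *Ann. Statist.* **6**, 191–199.

Loynes, R.M. (1970). An invariance principle for reversed martingales. *Proc. Amer. Math. Soc.* **25**, 56–64.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18**, 1269–1283.

Müller, D.W. (1968). Verteilungs-Invarianzprinzipien für das starke Gesetz der großen Zahl. *Z. Wahrscheinlichkeitstheorie verw. Geb.* **10**, 173–192.

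Müller, D.W. (1970). On Glivenko–Cantelli convergence. *Z. Wahrscheinlichkeitstheorie verw. Geb.* **16**, 195–210.

Robbins, H., Siegmund, D. and Wendel, J. (1968). The limiting distribution of the last time $s_n\ge n\varepsilon$. *Proc. Nat. Acad. Sci. USA* **61**, 1228–1230.

Stute, W. (1983). Last passage time of $M$-estimators. *Scand. J. Statist.* **10**, 301–305.
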